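# Gauge Invariant Dressings on Null Boundaries in Quantum Electrodynamics and Yang–Mills Theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wilson-Gerow and Stamp used the QED path integral to extract the dressing of charged states on flat time slices and on a large causal diamond. We extend their result to every compact gauge group, and to null boundaries in curved spacetime with arbitrary expansion and shear. As spacelike slices become null, their dressing converges to a Wilson line along the generators times a soft factor. This factor puts a boost-weighted average of the potential into minimal Coulomb gauge on a sphere, with no extra gauge condition imposed. We find the exact radius of the ball about the vacuum in which that gauge is unique: its square is $2\pi$ for every non-Abelian group, in the long-root normalization. For shear-free boundaries with uniform boost, an average inside this ball makes the dressing unique on all sufficiently nearly null slices, however strong the field is. For the causal diamond we recover both parts of the QED dressing and obtain its non-perturbative Yang–Mills generalization.

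## 1. Introduction

A path integral assigns a quantum state to data on the boundary of a spacetime region. In a gauge theory, any charge on that boundary must carry a dressing. Gauss' law allows many dressings, of which Dirac's Coulomb field [2] is one.

Wilson-Gerow and Stamp [1] proposed letting the path integral choose. In flat-space QED they found the Coulomb dressing on time slices and a radial dressing on the null boundary of a large causal diamond. Admitting large gauge transformations, and fixing them by a further condition at the corner of the diamond, added a soft-photon factor. They did not treat curved spacetime or non-Abelian theories, and identified the Gribov ambiguity [3] as the obstacle to the latter.

### 1.1 Key Questions and Earlier Work

We address three questions.

(a) Which dressing does the path integral select on a general null boundary, and what does it depend on?

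(b) Does the soft factor follow from the same principle as the Coulomb field?

(c) For which Yang–Mills fields is the dressing unique?

On spacelike slices the geometry is well understood. The kinetic term selects the Coulomb dressing through the Singer–DeWitt connection [4]. Its non-perturbative version minimizes the norm of the potential on a gauge orbit [5], and no continuous gauge fixing exists for all fields [6,7]. Bounds on the set of minima, the fundamental modular region, are known on the three-sphere [8].

On null boundaries the picture is less complete. Riello [9] took the Singer–DeWitt connection to null infinity and found, at leading order, the light-cone condition with a function on the sphere left free. A related limit of the boosted Coulomb gauge appears in [10]. Null Wilson-line dressings are constructed in [11], and for Yang–Mills theory in [12]. Transverse Coulomb conditions are imposed on zero modes in near-light-cone quantization [13]. Most recently, Höhn, Sartini and Woods [14] built a non-Abelian dressing from the Coulomb condition on a sphere, solved order by order in the coupling.

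Here the condition on the sphere is derived and then solved non-perturbatively in a sharp domain. To our knowledge, Theorems 1–3 below are new.

### 1.2 Organization of the Paper

Section 2 reduces the choice of dressing to a variational problem. That reduction uses the formal path integral, as in [1]. The theorems that follow are rigorous statements about the variational problem. Section 3 finds its null limit, and Section 4 treats uniqueness. Section 5 applies the results to the causal diamond and to null infinity. The longest derivation is in Appendix A.

Throughout, $G$ is a compact connected group of unitary matrices, bundles are trivial, and
$$A^g=g^{-1}Ag+g^{-1}dg .$$
The Lie algebra $\mathfrak g$ has an invariant inner product. For non-Abelian $G$ we scale it so that 2 is the best constant in
$$|[X,Y]|\le 2|X||Y|. \tag{1}$$
For $SU(N)$ this means $|X|^2=-\frac12\operatorname{tr}X^2$. We write $S$ for the unit two-sphere, with metric $\Omega$, derivative $\nabla$ and $L^2$ norm $\|\cdot\|_S$.

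## 2. Gauge Invariant Propagators on Spacelike Slices

Let $T$ be a time function for a metric $\mathsf g$, with compact slices $\Sigma_T$. The part of the Lagrangian quadratic in $F_{Ti}$ is
$$\frac1{2e^2}\int d^3x\,\mathcal G^{ij}\langle F_{Ti},F_{Tj}\rangle,\qquad \mathcal G^{ij}=\sqrt{-\mathsf g}\,\big(\mathsf g^{Ti}\mathsf g^{Tj}-\mathsf g^{TT}\mathsf g^{ij}\big). \tag{2}$$

### 2.1 Quantum Electrodynamics

Take $A$ real. On each slice, let $\Phi$ solve $\partial_i[\mathcal G^{ij}(A_j-\partial_j\Phi)]=0$ with zero normal flux. Suppose that no current crosses the side walls. As in [1], the substitution $A=\mathcal A+d\Phi$ and current conservation give
$$K_{fi}=\exp\Big(i\int_{\Sigma_f}\rho\,\Phi-i\int_{\Sigma_i}\rho\,\Phi\Big)\,K_{\rm red}[\mathcal A], \tag{3}$$
where $\rho$ is the charge density.

This factorization does not by itself select $\Phi$, since any functional with $\delta_\Lambda\Phi=\Lambda$ gives one. What selects it is the propagator across a thin slab, which makes sense for any $G$.

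### 2.2 General Gauge Group

Across one time step $\delta T=-i\tau$, the integral over $A_T$ is an integral over the temporal link $g(x)\in G$ [15]. Start from the classical vacuum $A=0$, with charges in representations $R_k$ at points $x_k$. Keeping the term of order $1/\tau$ in the action,
$$K\propto\int\mathcal Dg\;e^{-E(g)/2e^2\tau}\bigotimes_kR_k\big(g(x_k)^{-1}\big),\qquad E(g)=\int\mathcal G^{ij}\langle A^g_i,A^g_j\rangle . \tag{4}$$
In QED the integral is Gaussian, and its phase is that of (3), with $g=e^{-i\Phi}$. In a lattice regularization, for any $G$, Laplace's method concentrates it on the absolute minima of $E$ as $\tau\to0$.

We therefore **define the dressing** as an absolute minimizer of $E$ over $H^1(\Sigma_T;G)$. The value of $g$ at the edge of the slice is left free, so large gauge transformations are included.

If $g$ is a dressing of $A$, then $k^{-1}g$ is a dressing of $A^k$. Matter fields multiplied by $g^{-1}$ are thus gauge invariant. Multiplying $g$ on the right by a constant does not change $E$, and integrating over that constant enforces overall neutrality. "Unique" will always mean unique up to this constant.

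## 3. Evolution up to a Null Boundary

### 3.1 Formulation of the Problem

Let $\mathcal N\simeq[0,1]\times S$ be a smooth piece of a null hypersurface $T=0$, with generators $[0,1]\times\{x\}$. No field equation for $\mathsf g$ is assumed. Suppose that
$$\mathsf g^{TT}=2\kappa T+O(T^2),\qquad\kappa>0,$$
so that nearby slices with $T<0$ are spacelike. Past boundaries are obtained by time reversal.

The generator $\ell=-\operatorname{grad}T$ satisfies $\nabla_\ell\ell=-\kappa\ell$ on $\mathcal N$. Write $\ell=e^{-\chi}k$ with $k$ affinely parametrized. Then $\ell(\chi)=\kappa$, and we call $\chi$ the boost angle.

Choose a function $\lambda$ running from 0 to 1, with $\nu=\ell(\lambda)>0$. On each slice choose angles $x^A$ that are constant along the vector field $\mathcal G^{ij}\partial_j\lambda$. This field is smooth up to $T=0$, where it is parallel to $\ell$. In these coordinates
$$\mathcal G^{\lambda A}=0,\qquad \mathsf g^{TA}=O(T).$$
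At $T=0$ we have $\mathsf g^{AB}=q^{AB}$ and $\sqrt{-\mathsf g}=\sqrt q/\nu$, where $q$ is the metric of the cuts.

Set $\varepsilon^2=-2T$. By (2), up to a constant factor, $E$ equals $E_\varepsilon(g)=\|A^g\|_\varepsilon^2$, where
$$\langle F,F'\rangle_\varepsilon=\int d\lambda\,d\Omega\,\Big(\varepsilon^{-2}p_\varepsilon\langle F_\lambda,F'_\lambda\rangle+\gamma_\varepsilon^{AB}\langle F_A,F'_B\rangle\Big). \tag{5}$$
The coefficients tend to
$$p=\nu\sqrt{q/\Omega},\qquad \gamma^{AB}=\frac{d\chi}{d\lambda}\sqrt{q/\Omega}\;q^{AB}. \tag{6}$$

From now on we use only (5), on $\Sigma=[0,1]\times S$, with smooth positive coefficients such that $p_\varepsilon=p+O(\varepsilon)$ and $\gamma_\varepsilon=\gamma+O(\varepsilon)$ in every $C^k$ norm. The boundary potential $A$ is smooth and is held fixed in these coordinates. The subscript $\perp$ denotes sphere components.

### 3.2 Form of the Dressing

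Let $W$ be the Wilson line along the generators:
$$\partial_\lambda W=-A_\lambda W,\qquad W(0,x)=1 .$$
Then $A^W$ has no $\lambda$ component. Call its sphere components $a(\lambda,x)$, and define their weighted average $\bar a$ by
$$\Gamma^{AB}=\int_0^1\gamma^{AB}d\lambda,\qquad \Gamma^{AB}\bar a_B=\int_0^1\gamma^{AB}a_B\,d\lambda . \tag{7}$$
Under maps $u:S\to G$ the average transforms as a connection. Put
$$E_0(u)=\int_S d\Omega\;\Gamma^{AB}\langle\bar a^u_A,\bar a^u_B\rangle . \tag{8}$$

**Theorem 1.** *For every $G$ and every smooth $A$, dressings $g_\varepsilon$ exist. Every sequence of dressings with $\varepsilon\to0$ has a subsequence converging strongly in $H^1$ to*
$$g_0(\lambda,x)=W(\lambda,x)\,u(x), \tag{9}$$
*where $u$ is an absolute minimizer of $E_0$.*

*Proof.* The argument follows the pattern of thin-domain limits [16]. Write $g=Wh$ and $\theta=dh\,h^{-1}$, so that
$$E_\varepsilon(g)=\int\varepsilon^{-2}p_\varepsilon|\theta_\lambda|^2+\int\gamma_\varepsilon(a+\theta_\perp,a+\theta_\perp). \tag{10}$$
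A sequence of maps $h$ bounded in $H^1$ has a subsequence converging weakly in $H^1$ and almost everywhere. Along it, $\theta$ converges weakly in $L^2$. Lower semicontinuity then gives minimizers of both $E_\varepsilon$ and $E_0$.

If $u$ is independent of $\lambda$, then $a^u=\bar a^u+u^{-1}(a-\bar a)u$. The cross term between these two pieces vanishes by (7), so
$$\int\gamma(a^u,a^u)=E_0(u)+C_0,\qquad C_0=\int\gamma(a-\bar a,a-\bar a).$$
Let $m=\min E_0+C_0$. Using a minimizer of $E_0$ as a trial map gives $E_\varepsilon(g_\varepsilon)\le m+O(\varepsilon)$.

By (10), $\theta_\lambda=O(\varepsilon)$ in $L^2$ and $\theta_\perp$ is bounded. A subsequence of $h_\varepsilon$ therefore converges weakly to some $u$ independent of $\lambda$, and
$$m\le E_0(u)+C_0\le\liminf\int\gamma(a+\theta_\perp,a+\theta_\perp)\le\limsup\int\gamma(a+\theta_\perp,a+\theta_\perp)\le m .$$
So $u$ minimizes $E_0$, and the norms converge. Hence $\theta_\perp$ converges strongly, and so does $dh_\varepsilon=\theta h_\varepsilon$. ∎

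### 3.3 Example: Soft Photons

For QED, (9) becomes
$$\Phi_0=\int_0^\lambda A_\lambda\,d\lambda'+\varphi(x),\qquad \nabla_A(\Gamma^{AB}\nabla_B\varphi)=\nabla_A(\Gamma^{AB}\bar a_B). \tag{11}$$
Theorem 3 will show that the convergence is uniform, so (11) applies to point charges.

Take charges $Q_k$ on the generators $x_k$, with $\sum_k Q_k=0$, and solve
$$\nabla_A(\Gamma^{AB}\nabla_B\psi)=\sum_kQ_k\,\delta(x,x_k).$$
Integration by parts gives
$$\sum_kQ_k\varphi(x_k)=-\int d\lambda\,d\Omega\;\gamma^{AB}\,\nabla_A\psi\;a_B .$$
Acting on the dressing phase, the operator $\hat E^A=i\,\delta/\delta A_A$ therefore yields the transverse field $E^A=\gamma^{AB}\nabla_B\psi$. For every function $f$ on $S$,
$$\int_Sd\Omega\;\nabla_Af\int d\lambda\,E^A+\sum_kQ_kf(x_k)=0. \tag{12}$$
This is the vanishing of the large gauge charge found in [1], now on an arbitrary null boundary.

We call the boundary **isotropic** if $\gamma^{AB}=w(\lambda)\Omega^{AB}$. By (6) and uniformization, this holds when $\mathcal N$ is shear-free and $\chi$ depends only on $\lambda$. With $M=\int w\,d\lambda$, we then have
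$$E^A=\frac{w(\lambda)}{4\pi M}\,\nabla^A\sum_kQ_k\ln(1-x\cdot x_k).$$
The integral over $\lambda$ is the Faddeev–Kulish soft factor [17], and $w$ gives its profile along the generators.

This qualifies the statement in [1] that the dressing depends only on the boundary. Replacing $T$ by $e^{f}T$ leaves $\mathcal N$ unchanged but sends $\chi$ to $\chi-f$, so every positive weight occurs. For $a=s(\lambda)\nabla Y(x)$, eq. (11) gives $\varphi=M^{-1}(\int ws\,d\lambda)\,Y$, which depends on $w$. The constraint (12) is intrinsic to $\mathcal N$, whereas the dressing also records how the slices approach it.

## 4. Large Gauge Transformations and the Gribov Ambiguity

### 4.1 A Sharp Inequality on the Sphere

Theorem 1 moves the whole ambiguity into the soft factor $u$. We now find exactly how far from the vacuum it begins. A one-form $b$ on $S$ is *transverse* if $\nabla\cdot b=0$. Set
$$r_*=\sqrt{2\pi}.$$

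**Theorem 2.** *Let $G$ be non-Abelian, normalized by (1), and let $b\in L^2$ be transverse. For all smooth $\xi:S\to\mathfrak g$ and all $v\in H^1(S;G)$,*
$$|\langle b,[\xi,d\xi]\rangle_S|\le\frac{\|b\|_S}{r_*}\,\|d\xi\|_S^2, \tag{13}$$
$$2\,|\langle b,dv\,v^{-1}\rangle_S|\le\frac{\|b\|_S}{r_*}\,\|dv\,v^{-1}\|_S^2 . \tag{14}$$
*For every such $G$, the constant $r_*$ is optimal in both inequalities.*

The Faddeev–Popov quadratic form is $\|d\xi\|_S^2+\langle b,[\xi,d\xi]\rangle_S$. The change of norm along the orbit is
$$\|b^v\|_S^2-\|b\|_S^2=\|dv\,v^{-1}\|_S^2+2\langle b,dv\,v^{-1}\rangle_S .$$
So a transverse potential with $\|b\|_S^2<2\pi$ lies inside the Gribov horizon and is the unique absolute minimum on its orbit. The largest balls about the vacuum in the Gribov region and in the fundamental modular region coincide. These norms are conformally invariant, so on the celestial sphere the criterion is Lorentz invariant.

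### 4.2 Derivation

We use four published results.

* **Almgren [18].** An integral 2-cycle of mass $\mathfrak a$ in $\mathbb R^n$ bounds an integral 3-current of mass at most $\mathfrak a^{3/2}/(6\sqrt\pi)$.
* **Banach [19].** The norm of a symmetric trilinear form on a real Hilbert space equals its supremum over three equal unit vectors.
* **Wente [20].** If $\phi$ has zero mean and $\Delta\phi=*(df_1\wedge df_2)$ on $S$, then $\sup|\phi|\le C\|df_1\|_S\|df_2\|_S$.
* **Schoen and Uhlenbeck [21].** Smooth maps are dense in $H^1(S;G)$.

Step 1 adapts the isoperimetric proof of the sharp Wente inequality in $\mathbb R^3$ [20]. Steps 2 and 3 pass from the Lie algebra to the group by a gradient flow, in the spirit of Klingenberg's injectivity-radius lemma. We drop the subscript $S$. In an oriented orthonormal frame,
$$[\alpha\wedge\beta]=([\alpha_1,\beta_2]-[\alpha_2,\beta_1])\,d\Omega .$$

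**Step 1: the infinitesimal inequality.** For smooth $\mathfrak g$-valued functions define
$$V(\phi,\xi,\eta)=\int_S\langle\phi,[d\xi\wedge d\eta]\rangle .$$
Integration by parts and invariance of the inner product show that $V$ is totally symmetric. It vanishes if any argument is constant.

Consider the constant three-form $\Psi(X,Y,Z)=\langle X,[Y,Z]\rangle$ on $\mathfrak g$. By (1) it is at most 2 on orthonormal triples. It has the primitive $\frac13\iota_X\Psi$ at the point $X$. If a current $\mathcal C$ fills the cycle $\xi(S)$, Stokes' theorem gives
$$V(\xi,\xi,\xi)=6\int_{\mathcal C}\Psi .$$
The mass of $\xi(S)$ is at most $\frac12\|d\xi\|^2$. Almgren's filling therefore yields
$$|V(\xi,\xi,\xi)|\le\frac{12}{6\sqrt\pi}\Big(\frac{\|d\xi\|^2}2\Big)^{3/2}=\frac{\|d\xi\|^3}{r_*}.$$
By Banach's theorem, applied modulo constants,
$$|V(\phi,\xi,\eta)|\le\|d\phi\|\,\|d\xi\|\,\|d\eta\|/r_* . \tag{15}$$
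A transverse field on $S$ has the form $b=*d\phi$, and then $\langle b,[\xi,d\xi]\rangle=\pm V(\phi,\xi,\xi)$. This proves (13). By approximation, (13) and (15) also hold for functions in the Sobolev space $W^{1,4}$.

**Step 2: a monotone quantity.** By density it suffices to prove (14) for smooth $v$. Decompose
$$\theta=dv\,v^{-1}=d\alpha+\zeta,\qquad\zeta=*d\phi,$$
with $\alpha$ and $\phi$ of zero mean. Put $\mathcal E=\|\theta\|^2$. Since $\langle b,\theta\rangle=\langle b,\zeta\rangle$, it is enough to prove
$$\|\zeta\|\le\mathcal E/(2r_*). \tag{16}$$
If $\mathcal E\ge4r_*^2$, this follows from $\|\zeta\|\le\sqrt{\mathcal E}$. So assume $\mathcal E<4r_*^2=8\pi$.

Deform $v$ by
$$\partial_tv=-\alpha v,\qquad\text{so that}\qquad\partial_t\theta=-d\alpha-[\alpha,\theta]. \tag{17}$$
The Calderón–Zygmund estimate gives $\|d\alpha\|_{L^4}\le C\|\theta\|_{L^4}$. Also, $W^{1,4}(S)$ is a Banach algebra. Thus (17) is an ordinary differential equation in $W^{1,4}$ whose right side is Lipschitz on bounded sets. Its solution stays in $G$ because $\alpha$ lies in $\mathfrak g$.

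The commutator in (17) is pointwise orthogonal to $\theta$. Hence $\frac d{dt}\|\theta\|_{L^4}\le C\|\theta\|_{L^4}$, and the flow exists for all $t\ge0$.

Using $\langle\zeta,d\alpha\rangle=0$ and $\langle\zeta,[\alpha,\zeta]\rangle=0$, we find
$$\dot{\mathcal E}=-2\|d\alpha\|^2,\qquad \frac12\frac d{dt}\|\zeta\|^2=-\langle\zeta,[\alpha,d\alpha]\rangle .$$
Apply (13) to the second equation. It gives $\big|\frac d{dt}\|\zeta\|\big|\le-\dot{\mathcal E}/(2r_*)$ for almost every $t$, and so
$$\|\zeta(0)\|\le\|\zeta(t)\|+\frac{\mathcal E(0)-\mathcal E(t)}{2r_*}. \tag{18}$$

**Step 3: the flow reaches the vacuum.** The energy decreases to a limit $\mathcal E_\infty<4r_*^2$. Because $\int_0^\infty\|d\alpha\|^2dt$ is finite, there are times $t_k\to\infty$ at which $\|d\alpha\|\to0$. At those times $\|\zeta\|^2\to\mathcal E_\infty$.

The Maurer–Cartan equation reads
$$d\zeta=\tfrac12[\theta\wedge\theta]=-dv\wedge dv^\dagger .$$
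Each matrix entry of $\Delta\phi$ is thus a sum of Jacobians, and Wente's estimate gives $\sup|\phi|\le C\mathcal E(0)$ for all $t$.

The Hodge star is a rotation, so $[\zeta\wedge\zeta]=[d\phi\wedge d\phi]$. Therefore
$$\|\zeta\|^2=\frac12\Big|\int\langle\phi,[\theta\wedge\theta]\rangle\Big|\le\frac12|V(\phi,\phi,\phi)|+C\sup|\phi|\,\|d\alpha\|\sqrt{\mathcal E}\le\frac{\|\zeta\|^3}{2r_*}+C'\|d\alpha\| .$$
Along $t_k$ this gives $\mathcal E_\infty\le\mathcal E_\infty^{3/2}/(2r_*)$. So either $\mathcal E_\infty=0$ or $\mathcal E_\infty\ge4r_*^2$, and the second case is excluded. (For smooth harmonic spheres in unitary groups this energy gap is known [22].) Letting $t\to\infty$ in (18) proves (16), and hence (14).

**Step 4: optimality.** Conjugating $X$ into a Cartan subalgebra shows that equality in (1) is attained in the $\mathfrak{su}(2)$ subalgebra of a longest root. We identify it isometrically with the standard one, in which $|i\sigma_a|=1$.

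Let $n=i\,x^a\sigma_a$ for $x\in S$. Then $n^2=-1$, $\Delta n=-2n$ and $\|dn\|^2=8\pi$. The fields
$$b_t=-t\,n\,dn$$
are transverse, with $\|b_t\|^2=8\pi t^2$ and $\langle b_t,[n,dn]\rangle=-16\pi t$. This is equality in (13). The Faddeev–Popov form at $\xi=n$ is $8\pi(1-2t)$, which is negative for $t>\frac12$.

The field $b_{1/2}$ is the Wu–Yang monopole. It has norm $r_*$ and satisfies $dn+[b_{1/2},n]=0$. The nonconstant maps $v=e^{sn}$ therefore leave it fixed, which gives equality in (14). ∎

### 4.3 Uniqueness on Nearly Null Slices

Theorem 2 concerns the limiting problem. It also controls the three-dimensional problem before the limit is taken.

Choose any smooth $w(\lambda)>0$ with $\gamma^{AB}\ge w\,\Omega^{AB}$, and put $M=\int_0^1w\,d\lambda$.

**Theorem 3.** *Suppose $u:S\to G$ is smooth and $j^A=\Gamma^{AB}\bar a^u_B$ satisfies*
$$\nabla_Aj^A=0,\qquad\sigma:=\frac{\|j\|_S}{Mr_*}<1 . \tag{19}$$
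*For Abelian $G$, omit the inequality and set $\sigma=0$. Then there is an $\varepsilon_0>0$, depending on $A$ and the geometry, such that the dressing is unique for all $\varepsilon<\varepsilon_0$. It has the form*
$$g_\varepsilon=W\,u\,e^{\omega_\varepsilon},\qquad\sup_\Sigma|\omega_\varepsilon|=O(\varepsilon). \tag{20}$$

The proof is in Appendix A. For Abelian $G$ the required $u$ always exists, since (19) is then a linear elliptic equation. For isotropic boundaries the hypothesis takes a gauge invariant form.

**Corollary.** *Let $G$ be non-Abelian and $\gamma=w(\lambda)\Omega$. The conclusion of Theorem 3 holds whenever*
$$d(A)^2:=\min_u\|\bar a^u\|_S^2<2\pi . \tag{21}$$
*The threshold $2\pi$ cannot be increased.*

*Proof.* A minimizer $u$ minimizes the Dirichlet energy plus a smooth first-order term. In two dimensions such minimizers are smooth [21,23]. Its Euler–Lagrange equation is $\nabla\cdot j=0$, and $j=M\bar a^u$, so $\sigma=d(A)/r_*<1$.

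For optimality take $\gamma_\varepsilon=w\Omega$, $A_\lambda=0$ and $A_\perp=b_{1/2}$. Applying (14) on each cut shows that $d(A)=r_*$ and that $g=1$ minimizes $E_\varepsilon$. Every $g=e^{sn}$ has the same energy. So uniqueness fails for every $\varepsilon$. ∎

Condition (21) involves only the average. The component $A_\lambda$ and the radiative part $a-\bar a$ can be arbitrarily large.

## 5. The Causal Diamond and Null Infinity

### 5.1 Causal Diamond Evolution

In [1] a diamond of radius $R$ is foliated by $t=\eta f(r)$, where $f=1-r/R$, and $f$ is then approximated by 1. We keep it exactly. We have
$$\mathsf g^{\eta\eta}=-\frac{1-\eta^2/R^2}{f^2},\qquad\mathsf g^{\eta r}=\frac{\eta}{Rf},\qquad\mathsf g^{rr}=1,\qquad\sqrt{-\mathsf g}=fr^2\sqrt\Omega .$$
With $r$ as the coordinate along the generators, (2) takes the form (5), where
$$\varepsilon^2=1-\eta^2/R^2,\qquad p=r^2/f,\qquad\gamma^{AB}=\Omega^{AB}/f. \tag{22}$$

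As in [1] we excise the tip and the corner, keeping $r_0\le r\le R-\delta$. We take $\varepsilon\to0$ first and then $\delta\to0$. Assume that $A$ is smooth up to $r=R$, and base $W$ there. A change of base point is absorbed into $u$.

Let $a_R$ be the potential on the corner sphere. The total weight
$$M=\int\frac{dr}f=R\ln\frac{R-r_0}\delta$$
diverges as $\delta\to0$. On the other hand $a(r)-a_R=O(f)$. Hence, in every $C^k$ norm,
$$\bar a-a_R=\frac1M\int\big(a(r)-a_R\big)\frac{dr}f=O\big(1/|\ln\delta|\big). \tag{23}$$
All the slices meet at the corner, and the boost angle accumulates there.

For QED, (11) and (23) give
$$\Phi=-\int_r^RA_r\,dr'+\Delta^{-1}\nabla^Ba_{R,B}. \tag{24}$$
The first term is the future-cone dressing of [1], after an integration by parts with the fall-off assumed there. The second is their soft term, which they obtained by adding the gauge condition $\nabla^Ba_B=0$. Here both terms arise from the Coulomb dressing, and at finite $R$.

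For Yang–Mills theory, (23) implies $d(A)\to\min_u\|a_R^u\|_S$. If this limit is below $r_*$, the Corollary applies for all small $\delta$.

Suppose in particular that the magnetic field through the corner vanishes. Since $S$ is simply connected, $a_R^{u_0}=0$ for some smooth $u_0$. Write the soft factor as $u_0v$. Then
$$\|dv\,v^{-1}\|_S\le\|\bar a^{u_0v}\|_S+\|\bar a^{u_0}\|_S\le2\|\bar a^{u_0}\|_S\longrightarrow0 .$$
The dressing is therefore unique for small $\delta$ and $\varepsilon$, and tends in $H^1$, modulo constants, to
$$g(r,x)=W(r,x)\,u_0(x). \tag{25}$$
No condition on the strength of the field elsewhere on the cone is needed.

### 5.2 Time Slicing near Null Infinity

Now take flat time slices, restricted to a shell in which the retarded time $s=t-r$ lies in a fixed interval. Equation (2) gives (5) with
$$\varepsilon=1/t,\qquad p_\varepsilon=(1-\varepsilon s)^2,\qquad\gamma=\Omega .$$
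The weight is uniform. Suppose $a(s)\to a_\pm$ as $s\to\pm\infty$. For a long symmetric interval, $\bar a$ tends to $\frac12(a_++a_-)$, the combination that defines the Goldstone mode in [24].

For a Yang–Mills vacuum transition take $a_-=0$ and $a_+=m^{-1}dm$, where $m:S\to G$ is the color memory [25]. Then $\|\bar a\|_S^2\to\frac14\|m^{-1}dm\|_S^2$. For long intervals and late times, the dressing is thus unique whenever
$$\int_S|m^{-1}dm|^2\,d\Omega<8\pi . \tag{26}$$
The memory $m=e^{\pi n/2}$ has energy exactly $8\pi$ and gives $\frac12m^{-1}dm=b_{1/2}$. Its limiting soft factor is not unique.

## 6. Conclusions

We can now answer the questions of Section 1.1.

(a) On a null boundary the path integral selects the dressing (9), for any compact gauge group. It depends on the boundary and on the boost angle of the approaching slices.

(b) The Wilson line and the soft factor are the two parts of a single limit of the Coulomb dressing. On the causal diamond the weight concentrates at the corner, which accounts for the gauge condition used in [1].

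(c) The Yang–Mills dressing is unique under (19). For isotropic boundaries the sharp threshold is $d(A)^2=2\pi$. Theorem 2 also gives a non-perturbative domain for the Coulomb frame on a sphere, which [14] constructs order by order.

These results have limits. The continuum meaning of (4) is formal, and we have not evaluated the reduced propagator. Uniqueness refers to absolute minima, and stationary points of higher energy may exist. The number $\varepsilon_0$ depends on the field, so there is no conflict with Singer's theorem [6]. For boundaries that are not isotropic, (19) is sufficient but need not be optimal. We have not treated caustics or dynamical gravity.

## Appendix A. Uniqueness of the Dressing

We prove Theorem 3 by constructing a regular stationary point of $E_\varepsilon$ and showing that it is the absolute minimum. Constants $C$ are independent of $\varepsilon\le1$. Indices on $S$ are moved with $\Omega$. For Abelian $G$ we set $r_*=\infty$; then (13) and (14) still hold, because brackets vanish and $dv\,v^{-1}$ is exact on $S$.

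### A.1 A Stability Inequality

We treat two cases together:
$$(\theta,\vartheta)=(dh\,h^{-1},\;2\,dh\,h^{-1}),\qquad h\in H^1(\Sigma;G),$$
$$(\theta,\vartheta)=(d\xi,\;[\xi,d\xi]),\qquad\xi:\Sigma\to\mathfrak g\ \text{smooth}.$$
For a potential $B$, put
$$\mathcal Q=\|\theta\|_\varepsilon^2+\langle B,\vartheta\rangle_\varepsilon .$$
In the first case $\mathcal Q=\|B^h\|_\varepsilon^2-\|B\|_\varepsilon^2$. In the second, $\mathcal Q=\langle D_B\xi,d\xi\rangle_\varepsilon$, where $D_B=d+[B,\cdot\,]$. In both cases
$$\partial_\lambda\vartheta_A-\partial_A\vartheta_\lambda=2[\theta_\lambda,\theta_A]. \tag{A1}$$

Suppose we have a decomposition
$$\gamma_\varepsilon B_\perp=\frac wM\,J+\partial_\lambda\beta+\mathcal R, \tag{A2}$$
where $J$ is transverse and independent of $\lambda$, and $\beta\in H^1([0,1];H^2(S))$ vanishes at both ends. Such a $\beta$ is bounded. Define
$$\varrho=\varepsilon^{-2}p_\varepsilon B_\lambda+\nabla\cdot\beta .$$
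Integrating by parts in $\lambda$, using (A1), and integrating by parts on $S$, we get
$$\langle B,\vartheta\rangle_\varepsilon=\int\Big(\frac wM\langle J,\vartheta_\perp\rangle-2\langle\beta^A,[\theta_\lambda,\theta_A]\rangle+\langle\varrho,\vartheta_\lambda\rangle+\langle\mathcal R,\vartheta_\perp\rangle\Big). \tag{A3}$$
For $h\in H^1$ this is justified as follows. Write $h^{-1}=h^\dagger$, and approximate $h$ in $H^1$ and almost everywhere by uniformly bounded smooth matrix functions. These satisfy
$$\partial_\lambda(\partial_Ah\,h^\dagger)-\partial_A(\partial_\lambda h\,h^\dagger)=\partial_Ah\,\partial_\lambda h^\dagger-\partial_\lambda h\,\partial_Ah^\dagger ,$$
and every term converges when tested against $\beta$.

Apply Theorem 2 on almost every cut, and use $w\Omega\le(1+C\varepsilon)\gamma_\varepsilon$. The first term of (A3) is then bounded in absolute value by
$$(1+C\varepsilon)\,\frac{\|J\|_S}{Mr_*}\,\|\theta\|_\varepsilon^2 .$$
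Since $\|\theta_\lambda\|_{L^2}\le C\varepsilon\|\theta\|_\varepsilon$, the second is bounded by $C\varepsilon\sup|\beta|\,\|\theta\|_\varepsilon^2$. If $\|J\|_S$ and $\sup|\beta|$ are bounded uniformly in $\varepsilon$, we conclude that
$$\mathcal Q\ge\Big(1-\frac{\|J\|_S}{Mr_*}-C\varepsilon\Big)\|\theta\|_\varepsilon^2-\Big|\int\langle\varrho,\vartheta_\lambda\rangle+\langle\mathcal R,\vartheta_\perp\rangle\Big| . \tag{A4}$$

### A.2 The Linear Problem

For one-forms on $\Sigma$ define
$$\|F\|_{(k)}^2=\int_0^1d\lambda\,\Big(\varepsilon^{-2}\|F_\lambda\|_{H^k(S)}^2+\|F_\perp\|_{H^k(S)}^2\Big).$$
The norms $\|\cdot\|_{(0)}$ and $\|\cdot\|_\varepsilon$ are uniformly equivalent. For $\omega$ of zero mean on $\Sigma$, the Poincaré inequality and the Sobolev inequality in $\lambda$ give
$$\|\omega\|_{L^2}\le C\|d\omega\|_{(0)},\qquad\sup_\lambda\|\omega\|_{H^2(S)}\le C\|d\omega\|_{(2)}. \tag{A5}$$

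Take $B=A^{Wu}$, which is smooth and has $B_\lambda=0$. It satisfies (A2) with
$$J=j,\qquad\beta=\int_0^\lambda\Big(\gamma B_\perp-\frac wMj\Big)d\lambda',\qquad\mathcal R=(\gamma_\varepsilon-\gamma)B_\perp .$$
Here $\varrho=\nabla\cdot\beta$ is bounded and $\mathcal R=O(\varepsilon)$. For $\xi$ of zero mean, the last term of (A4) is at most
$$C\|\xi\|_{L^2}\big(\|\partial_\lambda\xi\|_{L^2}+\varepsilon\|\nabla\xi\|_{L^2}\big)\le C\varepsilon\|d\xi\|_\varepsilon^2 .$$
Hence
$$\langle D_B\xi,d\xi\rangle_\varepsilon\ge(1-\sigma-C\varepsilon)\,\|d\xi\|_\varepsilon^2 .$$
For small $\varepsilon$, the Lax–Milgram theorem gives a unique zero-mean solution $\omega=\mathcal SF$ of
$$\langle D_B\omega,d\xi\rangle_\varepsilon=\langle F,d\xi\rangle_\varepsilon\qquad\text{for all }\xi\in H^1(\Sigma;\mathfrak g). \tag{A6}$$
We claim that
$$\|d\,\mathcal SF\|_{(k)}\le C\|F\|_{(k)},\qquad k=0,1,2. \tag{A7}$$

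The case $k=0$ is the coercivity just proved. Let $Z$ be a rotation vector field on $S$. Taking difference quotients along its flow shows that $Z\omega$, which has zero mean, solves (A6) with the source
$$F'_\lambda=ZF_\lambda-\frac{Zp_\varepsilon}{p_\varepsilon}(\partial_\lambda\omega-F_\lambda),$$
$$F'_\perp=\mathcal L_ZF_\perp-[\mathcal L_ZB_\perp,\omega]-\gamma_\varepsilon^{-1}(\mathcal L_Z\gamma_\varepsilon)(D_B\omega-F)_\perp .$$
The $\lambda$ component involves only $\lambda$ components, so no inverse power of $\varepsilon$ is introduced:
$$\|F'\|_{(k-1)}\le C\big(\|F\|_{(k)}+\|d\omega\|_{(k-1)}\big).$$
The rotation fields span every tangent plane of $S$, and (A7) follows by induction.

### A.3 The Stationary Point

Write $B^{e^\omega}=B+D_B\omega+\mathcal P(\omega)$, where
$$\mathcal P(\omega)=\big(e^{-\operatorname{ad}\omega}-1+\operatorname{ad}\omega\big)B+\Big(\frac{1-e^{-\operatorname{ad}\omega}}{\operatorname{ad}\omega}-1\Big)d\omega .$$
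Every term is at least quadratic in $\omega$ and contains at most one derivative. Each term of $\mathcal P_\lambda$ contains $\partial_\lambda\omega$. Since $H^2(S)$ is a Banach algebra, (A5) gives
$$\|\mathcal P(\omega)-\mathcal P(\omega')\|_{(2)}\le C\big(\|d\omega\|_{(2)}+\|d\omega'\|_{(2)}\big)\,\|d\omega-d\omega'\|_{(2)} \tag{A8}$$
for zero-mean functions with $\|d\omega\|_{(2)},\|d\omega'\|_{(2)}\le1$.

From (A2) and $\nabla\cdot j=0$ we have $\langle B,d\xi\rangle_\varepsilon=\langle F^0,d\xi\rangle_\varepsilon$, with
$$F^0_\lambda=\varepsilon^2\,\nabla\cdot\beta/p_\varepsilon,\qquad F^0_\perp=\gamma_\varepsilon^{-1}\mathcal R,\qquad\|F^0\|_{(2)}\le C\varepsilon .$$
The Coulomb condition, $\langle B^{e^\omega},d\xi\rangle_\varepsilon=0$ for all $\xi$, is therefore the fixed-point equation
$$\omega=-\mathcal S\big(F^0+\mathcal P(\omega)\big).$$
By (A7) and (A8), the right side is a contraction of a ball $\|d\omega\|_{(2)}\le C'\varepsilon$ when $\varepsilon$ is small. Call its fixed point $\omega_\varepsilon$. By (A5) and the embedding $H^2(S)\subset C^0(S)$, we have $\sup|\omega_\varepsilon|=O(\varepsilon)$.

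### A.4 The Absolute Minimum

Let $g_\varepsilon=Wue^{\omega_\varepsilon}$ and $B'=A^{g_\varepsilon}$, so that $\|B'-B\|_{(2)}=O(\varepsilon)$. Decompose $B'$ as in (A2), with
$$J'=\int_0^1\gamma_\varepsilon B'_\perp\,d\lambda,\qquad\beta'=\int_0^\lambda\Big(\gamma_\varepsilon B'_\perp-\frac wMJ'\Big)d\lambda',\qquad\mathcal R=0 .$$
Testing the Coulomb condition with $\xi$ independent of $\lambda$ shows that $J'$ is transverse. For general $\xi$ the condition then reads $\int\langle\varrho,\partial_\lambda\xi\rangle=0$. Since $\partial_\lambda\xi$ is arbitrary, $\varrho=0$.

Moreover $\|J'-j\|_S=O(\varepsilon)$, and $\beta'$ is bounded uniformly in $\varepsilon$. So (A4) gives, for every $h\in H^1(\Sigma;G)$,
$$E_\varepsilon(g_\varepsilon h)-E_\varepsilon(g_\varepsilon)\ge(1-\sigma-C\varepsilon)\,\|dh\,h^{-1}\|_\varepsilon^2 .$$
Every competitor has the form $g_\varepsilon h$. For small $\varepsilon$ the right side is strictly positive unless $h$ is constant. Thus $g_\varepsilon$ is the unique dressing, which proves Theorem 3. ∎
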